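# Cho–Maison monopoles as the low-energy limit of grand unified monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miya and Sato recently proposed that the singular electroweak monopole of Cho and Maison is the low-energy form of a smooth Pati–Salam monopole. We prove a general version of this proposal, for any compact gauge group and Higgs representation. When the symmetry is broken at two widely separated scales, the least-energy spherically symmetric monopole converges to a generalized Cho–Maison monopole, for whose existence we give an algebraic condition. Its mass is the core mass plus the renormalized low-energy mass. The electroweak Cho–Maison monopole arises in this way if and only if the electric charge, shifted by a color generator, is the third component of an su(2) subalgebra. This holds for SU(5), Pati–Salam, SO(10) and E₆, and fails for trinification and flipped SU(5). For the Pati–Salam model we correct the proposed ansatz, show that the light Higgs field is nonzero at the origin, and derive the next term in the mass, of order $v^{1+\sqrt3}$.

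## 1 Introduction

Gauge theories contain magnetic monopoles of two kinds. The Dirac monopole is singular and has infinite energy. The 't Hooft–Polyakov monopole [1] is smooth, and appears when a unified group is spontaneously broken. The electroweak monopole of Cho and Maison [2] combines the two: its $\mathrm{SU(2)_L}$ field is regular, while its hypercharge field has a point source. Yang proved that it exists [3], Gervalle and Volkov studied its stability numerically [4], and Battye showed that a more general spherical ansatz does not remove the singularity [5].

It is natural to resolve the point source by a heavy smooth core. Cho and Kimm did so by embedding hypercharge in a second SU(2) [6]. Miya and Sato [7] recently proposed a Pati–Salam completion, supported by numerical profiles, and constructed analogous monopoles in other gauge theories. Their work leaves three questions, which we answer for spherically symmetric monopoles.

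First, when does a gauge theory have a Cho–Maison-type monopole? Ref. [7] gives a topological condition and examples. We give a necessary and sufficient condition, eq. (3.7), for the least-energy solution to be of this type.

Second, which unified theories reproduce such a monopole? Ref. [7] treats two potentials in which the light and heavy scalars do not mix. It observes that the minimal SU(5) monopole behaves differently, and attributes this to the Higgs doublet being nonzero at the origin. We prove a convergence theorem and a mass formula that allow arbitrary mixing terms. The value of the doublet in the core plays no role, and SU(5) does contain the Cho–Maison monopole, in its doubly charged sector.

Third, what is the Pati–Salam solution? The rank-one Higgs ansatz of ref. [7] is not compatible with the field equations. We give the consistent ansatz and determine how the core and the electroweak fields affect each other.

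Several ingredients are classical. We use the general spherical ansatz [8, 9], the variational construction of smooth monopoles [10], and the Brandt–Neri instability [11]. Doubly charged monopoles are well known in SU(5) [12] and in the Pati–Salam model [13]. The rescaling and comparison techniques are standard in the calculus of variations. What is new is the control of the two-scale limit and its consequences.

Section 2 recalls the electroweak solution, and section 3 treats a general low-energy theory. Section 4 proves the main result. Section 5 applies it to grand unified theories, and section 6 is a summary.

## 2 Review of Electroweak Cho–Maison Monopole

We take the Higgs potential $\frac\lambda2(|H|^2-v^2/2)^2$ and set $x=vr$. The monopole has a $W$ profile $f(x)$ and a Higgs profile $|H|=v\rho(x)/\sqrt2$. After the hypercharge Coulomb term $\int dx/(2g'^2x^2)$ is subtracted, its energy is $4\pi vE_{\rm CM}$, where

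$$
E_{\rm CM}=\int_0^\infty\!dx\left[\frac{f'^2}{g^2}+\frac{(1-f^2)^2}{2g^2x^2}+\frac{x^2\rho'^2}{2}+\frac{f^2\rho^2}{4}+\frac{\lambda}{8}x^2(\rho^2-1)^2\right].\tag{2.1}
$$

By a Cho–Maison monopole we mean a minimizer with $f,\rho\ge0$, and we write $M_{\rm CM}=4\pi v\,m_{\rm CM}$ with $m_{\rm CM}=\min E_{\rm CM}$. The numerical value in ref. [14] converts to $M_{\rm CM}\simeq3.7$ TeV for the measured couplings.

Truncation shows that $f,\rho\le1$. Both profiles are positive for $x>0$, since a nonnegative solution with a zero would vanish identically. Finite energy gives $f=1+O(x^{1/2})$ at the origin, and $f\to0$, $\rho\to1$ at infinity. Near the origin $(x^2\rho')'=[\frac12+O(x^{1/2})]\rho$, so

$$
\rho\sim a\,x^\delta,\qquad x\rho'/\rho\to\delta,\qquad \delta=\frac{\sqrt3-1}{2},\qquad a>0.\tag{2.2}
$$

In the variables $(f^2,\rho^2)$ the derivative terms are convex, and the remaining terms have Hessian determinant $\lambda/(4g^2)-1/16$. The minimizer is therefore unique when $\lambda>g^2/4$, that is, when $m_H>m_W$.

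## 3 Generalized Cho–Maison Monopole

### 3.1 Monopole Ansatz

Let $G$ be a compact gauge group acting on real scalars $\phi$. We absorb the couplings into an invariant norm on the Hermitian generators, so that $|T^a|^2=1/g^2$. A static, purely magnetic, spherically symmetric field has the form [8, 9]

$$
A=A_r\,dr+w_1\,d\theta+(w_2\sin\theta+T\cos\theta)\,d\varphi,\qquad \phi=\phi(r).\tag{3.1}
$$

Here $T$ is a constant generator with $e^{4\pi iT}=1$, so that two gauge patches remove the strings. The radial functions $w=w_1+iw_2$, $A_r$ and $\phi$ obey

$$
[T,w]=w,\qquad [T,A_r]=0,\qquad T\phi=0.
$$

We write $\mathfrak g_j$ for the eigenspace of $\operatorname{ad}T$ with eigenvalue $j$ in the complexified algebra, and $G^T$ for the connected centralizer of $T$. The energy is $4\pi\int\mathcal E\,dr$, with

$$
\mathcal E=\frac12|D_rw|^2+\frac{P(w)}{r^2}+\frac{r^2}{2}|D_r\phi|^2+\frac12|w\phi|^2+r^2V(\phi),\tag{3.2}
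$$

$$
P=\tfrac12|\mu|^2,\qquad \mu=T-I(w),\qquad I(w)=\tfrac12[w,w^\dagger].
$$

The generator $\mu$ is the magnetic flux at radius $r$.

A $G^T$ gauge transformation sets $A_r=0$, so a minimizer in this gauge is stationary under variations of $A_r$ as well. By symmetric criticality [15], it solves the full field equations for $r>0$.

Invariance of the norm gives $\langle X,I(w)\rangle=\frac12\langle w,[X,w]\rangle$ for every generator $X$ commuting with $T$. Hence

$$
\nabla P=-[\mu,w],\qquad w\cdot\nabla P=2|I|^2-|w|^2,\qquad |I|\ge\frac{|w|^2}{2|T|}.\tag{3.3}
$$

### 3.2 Flux of Least Energy

Now let the gauge group be a low-energy group $K$, with $T\in\mathfrak k$. Let $p_{\rm in}$ be the minimum of $P$ on $\mathfrak k_1$, and let $N$ be the set where it is attained. We show two facts.

**(F1)** At any critical point $w\notin N$ there is a $\xi\ne0$ in $\mathfrak k_1$ such that

$$
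P(w+t\xi)=P(w)-\tfrac12q|\xi|^2t^2+O(t^4),\qquad q\ge1.\tag{3.4}
$$

**(F2)** The set $N$ is a single $K^T$ orbit.

We may assume $\mathfrak k_1\neq0$. At a critical point $[\mu,w]=0$. Thus $I_3=I(w)$, $I_+=w$ and $I_-=w^\dagger$ obey the su(2) relations and commute with $\mu$. Consider

$$
Z=\{\xi\in\mathfrak k_1:[w^\dagger,\xi]=0\}.
$$

If $Z\ne0$, choose $\xi\in Z$ with $[\mu,\xi]=q\xi$. This is a lowest-weight vector of weight $1-q$, so $q\ge1$. Since $I(w+t\xi)=I(w)+t^2I(\xi)$, eq. (3.4) follows. This is the Brandt–Neri mode [11].

If $Z=0$, the adjoint map $\operatorname{ad}w:\mathfrak k_0\to\mathfrak k_1$ is onto. The orbit of $w$ under the complexification of $K^T$ is then Zariski open, and there is only one such orbit.

We now use a theorem of Ness [16]: for a unitary representation of a compact connected group with quadratic moment map $I$, the critical points of $|I|^2/|w|^4$ in one complexified orbit in projective space form a single orbit of the compact group. Our points are critical for this function because $[I(w),w]=w$. Their norm is fixed by $2|I|^2=|w|^2$, and their phase can be rotated by $T$. All critical points with $Z=0$ thus form one $K^T$ orbit. Points of $N$ have $Z=0$, so this orbit is $N$. This proves (F1) and (F2).

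### 3.3 Existence Condition

Let the low-energy scalars $h$ have a potential $U\ge0$. We take $U$ to be a quartic polynomial with a positive definite quartic part and no linear term, and assume that $T$ annihilates some zero of $U$. Denote the density (3.2) of this theory by $\widehat{\mathcal E}$, with radial variable $x$. We define

$$
E_{\rm ren}=\int_0^\infty\Big(\widehat{\mathcal E}-\frac{p_{\rm in}}{x^2}\Big)dx,\qquad m_{\rm IR}=\inf E_{\rm ren}.\tag{3.5}
$$

The integrand is nonnegative. The infimum is finite, because we can hold $h$ at a vacuum and let $w$ pass from $N$ to zero. A minimizing sequence is bounded in $H^1$ on compact intervals, so lower semicontinuity gives a minimizer. Finiteness of $E_{\rm ren}$ and the Cauchy–Schwarz inequality imply

$$
w(0)\in N,\qquad |w(x)-w(0)|^2=o(x),\qquad x|h(x)|^2\to0\quad(x\to0).\tag{3.6}
$$

Let $p_{\rm out}$ be the minimum of $P(w)$ over those $w\in\mathfrak k_1$ that annihilate a $T$-invariant vacuum. If $p_{\rm out}=p_{\rm in}$, then $m_{\rm IR}=0$ and every minimizer is constant. The solution is then a bare Dirac monopole, or the vacuum. If $p_{\rm out}>p_{\rm in}$, no constant has finite $E_{\rm ren}$, and the minimizer has a nontrivial cloud of massive fields.

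The unsubtracted energy diverges exactly when $p_{\rm in}>0$. The minimizer is therefore of Cho–Maison type, a point source inside a nontrivial cloud, if and only if

$$
0<p_{\rm in}<p_{\rm out}.\tag{3.7}
$$

Suppose that $T$ takes the value 1 on no root of the unbroken algebra. By section 3.2, eq. (3.7) then says that $T$ takes the value 1 on some root of $\mathfrak k$, but is not the third component of an su(2) in $\mathfrak k$. This covers the $\mathrm{SU}(N)\times\mathrm U(1)$ and $\mathrm{SU}(N)\times\mathrm{SO}(N)$ examples of ref. [7], and proves that those solutions exist.

In the electroweak theory, $T=Q=T^3_{\rm L}+Y$ gives $p_{\rm in}=1/(2g'^2)$ and $p_{\rm out}=1/(2e^2)$. In this case $E_{\rm ren}$ is eq. (2.1).

## 4 UV Completion by 't Hooft–Polyakov Monopole

### 4.1 Setup and Main Result

We set the heavy scale to one and denote the light scale by $v\ll1$. The potential is

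$$
V_v=V_0+v^2V_1+\text{const},\qquad \min V_v=0,
$$

where $V_1$ is an invariant quadratic form. We make three assumptions, which express that the theory has a hierarchy with a stable low-energy potential.

**(A1)** $V_0\ge0$ is an invariant quartic polynomial with positive definite quartic part. It vanishes on a single orbit $G\phi_0$, with stabilizer $K$. The directions normal to the orbit split into light fields $h$, which span the kernel of the Hessian, and heavy fields $s$. No light field is a $K$ singlet.

Assign weight 1 to $h$ and $v$, and weight 2 to $s$. Positivity of $V_0$ forbids a term cubic in $h$, and (A1) forbids a term $v^2h$. The Taylor expansion therefore starts at weight 4. Minimizing this leading part over $s$ gives $s=\sigma(h)$ and the tree-level potential $U(h)$, which we normalize to have minimum zero.

**(A2)** The quartic part $U_4$ of $U$ is positive definite.

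**(A3)** The generator $T$ lies in $\mathfrak k$. On $T$-invariant fields, $U$ has zeros and grows at least quadratically with the distance from them. Each such zero $h_0$ comes from true vacua $\phi_v=\phi_0+vh_0+o(v)$ with $T\phi_v=0$.

Below, $c$ and $C$ are positive constants independent of $v$. By (A2), $V_0$ is comparable to $|h|^4+|s|^2$ near the orbit. It follows that $|V_1-V_1(\phi_0)|\le C\sqrt{V_0}$ everywhere, and that

$$
|V_v-V_0|\le Cv^2\big(\sqrt{V_0}+v^2\big).\tag{4.1}
$$

The Taylor expansion also gives, locally uniformly,

$$
v^{-4}V_v(\phi_0+vh+v^2s)\to U(h)+\tfrac12\big|\mathcal M\,(s-\sigma(h))\big|^2,\tag{4.2}
$$

where $\mathcal M$ is the heavy mass matrix. The same holds for $V_0$, with $U_4$ in place of $U$ and the corresponding $\sigma$.

Fix a small $d>0$. Let $m_v$ be the infimum of $\int\mathcal E\,dr$ over fields (3.1) for which $\phi(r)$ stays within distance $d$ of $G^T\phi_0$ at large $r$. The monopole mass is $4\pi m_v$, and the core mass is $M_{\rm core}=4\pi m_0$.

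**Main result.** *Assume (A1)–(A3). Fields of finite energy exist if and only if $T$ is the third component of an su(2) subalgebra of $\mathfrak g$ (or $T=0$). In that case, for all small $v\ge0$, the infimum is attained by a solution that is smooth on $\mathbb R^3$, and*

$$
m_v=m_0+v\,m_{\rm IR}+o(v).\tag{4.3}
$$

*Every sequence of minimizers with $v\to0$ has a subsequence along which, in a suitable gauge,*

$$
w(x/v)\to\hat w(x),\qquad \frac{\phi(x/v)-\phi_0}{v}\to\hat h(x),\tag{4.4}
$$

*locally uniformly in $x>0$. The limit $(\hat w,\hat h)$ minimizes $E_{\rm ren}$.*

The rest of this section is the proof, for $T\neq0$. The main difficulty is to show that the limit has exactly the mild singularity (3.6), whatever happens in the core.

### 4.2 The Smooth Solution

If the energy is finite, then $w(0)$ exists and $P(w(0))=0$. Thus $T$, $w(0)$ and $w(0)^\dagger$ span an su(2). Conversely, given such a triple, we interpolate on $1\le r\le2$ from $(w(0),0)$ to $(0,\phi_v)$. This gives $m_v\le C$.

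For small $v$, we have $V_v\ge c$ at distance at least $d/4$ from $G\phi_0$. Crossing from distance $d/4$ to $d/2$ beyond radius $R$ therefore costs at least

$$
R^2\int\sqrt{2V_v}\,|D_r\phi|\,dr\ge cR^2.
$$

A field of finite energy comes within $d/4$ of the orbit at arbitrarily large radii. Hence a field of energy at most $C$ stays within $d/2$ of $G^T\phi_0$ for all $r\ge R_0$, with $R_0$ independent of $v$. This condition survives locally uniform limits, so the compactness argument of section 3.3 gives a minimizer.

To see that it is smooth, pass to the hedgehog gauge defined by the su(2) at the origin. There

$$
|\nabla A|\le C\Big(\frac{|w'|}{r}+\frac{|w-w(0)|}{r^2}\Big),\qquad |\nabla\phi|\le C\Big(|\phi'|+\frac{|\phi|}{r}\Big).
$$

Hardy's inequality puts $A$ and $\phi$ in $H^1_{\rm loc}(\mathbb R^3)$. A point has zero $H^1$ capacity, so the field equations hold weakly across the origin. In three dimensions such a solution is smooth in a local Coulomb gauge [17], by elliptic regularity.

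We also need the bound

$$
|w|^2\le2|T|^2.\tag{4.5}
$$

Equality holds at the origin. By eq. (3.3) and the equation for $w$, the function $|w|^2$ is convex wherever it exceeds $2|T|^2$. If it did so anywhere, it would grow at least linearly, and $\int P\,dr/r^2$ would diverge.

### 4.3 Energy outside the Core

For $r\ge R_0$ we choose the gauge

$$
\phi=\phi_0+h+s,\qquad A_r\in\mathfrak k^\perp.
$$

This is possible because the components of the $T$-invariant part of $G\phi_0$ are $G^T$ orbits. Let $w_\perp$ be the part of $w$ orthogonal to $\mathfrak k$. The normal space is $K$-invariant, so projection onto the tangent space of the orbit gives

$$
|D_r\phi|\ge c|A_r|,\qquad |w\phi|\ge c|w_\perp|.\tag{4.6}
$$

For $R_0\le R\le1/v$, define the size of the field at $R$ by

$$
\tau=\max\Big\{R^{-1},\ |h|,\ |s|^{1/2},\ (|w_\perp|/R)^{1/2}\Big\}.
$$

Eqs. (4.1) and (4.6) give

$$
R^2\tau^4\le C\big(\mathcal E(R)+R^{-2}\big).\tag{4.7}
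$$

Now take two field values of size $O(\tau)$ with bounded $w$, and interpolate linearly between them over a length $L\le R$. Each non-derivative term in eq. (3.2) is at most $CR^2\tau^4$. The interpolation thus costs at most

$$
C\left[\frac{|\Delta w|^2+R^2|\Delta\phi|^2}{L}+LR^2\tau^4\right].\tag{4.8}
$$

Let $F(R)=\int_R^\infty\mathcal E\,dr$ for a minimizer. We compare it with the field that joins its value at $R$ to $(0,\phi_v)$ over the length $L=1/\tau$ and is constant afterwards. Minimality and eq. (4.8) give $F(R)\le CR^2\tau^3$.

Combining this with eq. (4.7), the function $b=RF$ obeys

$$
Rb'=b-R^2\mathcal E\le b+1-c\,b^{4/3}.
$$

It decreases whenever it is large, and it is bounded at $R_0$. Therefore

$$
F(R)\le C/R\qquad(R_0\le R\le1/v).\tag{4.9}
$$

For $v=0$ this holds for all $R\ge R_0$.

In particular, $\int_R^{2R}r^2V_0\,dr\le C/R$ in this range. We apply the Cauchy–Schwarz inequality to eq. (4.1) and sum over dyadic intervals. This gives

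$$
\int_0^{R}r^2\,|V_v-V_0|\,dr\le Cv^2R\qquad(R_0\le R\le1/v),\tag{4.10}
$$

both on a minimizer for $V_v$ and on a minimizer for $V_0$.

### 4.4 Low-Energy Limit

We take $v\to0$ and rescale by $x=vr$. We treat two cases together: minimizers for $V_v$, and minimizers for $V_0$. The limiting potential is $U$ in the first case and $U_4$ in the second.

On compact intervals of $x>0$, eqs. (4.6) and (4.9) bound

$$
A_r/v^2,\qquad w_\perp/v,\qquad s/v^2,\qquad h/v
$$

in $L^2(dx)$. They then bound $w$ and $(h+s)/v$ in $H^1$. A subsequence converges as in eq. (4.4), with $\hat w\in\mathfrak k_1$ and with $\hat h$ a light field.

The rescaled radial gauge field $A_r/v$ tends to zero, and the normal component of $w\phi/v$ tends to $\hat w\hat h$. With eq. (4.2), lower semicontinuity gives

$$
\liminf_{v\to0}\frac1v\int_{x_1/v}^{x_2/v}\mathcal E\,dr\ge\int_{x_1}^{x_2}\widehat{\mathcal E}\,dx,\qquad 0<x_1<x_2\le\infty.\tag{4.11}
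$$

By eq. (4.5), $\hat w$ is bounded. By eq. (4.9),

$$
\int_\eta^{2\eta}x^2\big(|\hat h'|^2+|\hat h|^4\big)dx\le C/\eta,
$$

so $x\hat h$ is bounded on $(0,1]$. In the second case it is bounded on all of $(0,\infty)$.

Conversely, any low-energy field $(\tilde w,\tilde h)$ has the lift

$$
w=\tilde w(vr),\qquad \phi=\phi_0+v\tilde h(vr)+v^2\sigma(\tilde h(vr)),\qquad A_r=0.\tag{4.12}
$$

On compact intervals its energy is $v\int\widehat{\mathcal E}\,dx+o(v)$.

Lifts can be glued to the minimizers. By Fatou's lemma, for almost every $x$ there is a further subsequence with $\mathcal E(x/v)=O(v^2)$. Eq. (4.7) then gives $\tau=O(v)$. If $(\tilde w,\tilde h)$ agrees with the limit at this $x$, then $\Delta w=o(1)$ and $\Delta\phi=o(v)$. Taking $L=\theta/v$ in eq. (4.8), with $\theta\to0$ slowly, we find that the gluing costs $o(v)$.

We glue at both ends of an interval and use eq. (4.11). This shows that $(\hat w,\hat h)$ minimizes the low-energy energy under compactly supported changes. In particular, it solves the low-energy equations.

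### 4.5 Behavior at the Origin

We drop the hats in this subsection. We show that the limit satisfies

$$
h=O(1),\qquad w(x)=w(0)+O(x^{3/4}),\qquad w(0)\in N\qquad(x\to0).\tag{4.13}
$$

We also show that, in the second case, $h=0$ and $w$ is a constant in $N$.

Put $y=x|h|$. The equation for $h$ and the inequality $h\cdot\nabla U\ge c|h|^4-C|h|^2$ give

$$
y''\ge c\,y^3/x^2-Cy
$$

in the sense of distributions. Since $y$ is bounded, $y+C'x^2$ is convex on $(0,1)$ for some $C'$, and $y$ has a limit at zero. A nonzero limit would give $y''\ge c/x^2$ and make $y$ unbounded. Hence $y(0)=0$, and convexity gives $y\le Cx$. Thus $h$ is bounded.

In the variable $t=\ln x$, the equation for $w$ now reads

$$
\ddot w-\dot w=\nabla P(w)+O(e^{2t}).
$$

As $w$ is bounded, so are $\dot w$ and $\ddot w$ for $t\le0$. The bounded function $J=\frac12|\dot w|^2-P+p_{\rm in}$ obeys

$$
\dot J\ge\tfrac34|\dot w|^2-Ce^{4t}.\tag{4.14}
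$$

It follows that $\dot w$ is square integrable and tends to zero as $t\to-\infty$. Every limit point $\lim w(t_j)$, with $t_j\to-\infty$, is therefore a critical point of $P$.

Suppose that such a point is not in $N$. Take $\xi$ from eq. (3.4), and vary $w$ by $x^{1/2}\psi(t-t_j)\xi$, with $\psi$ compactly supported. The quadratic term in the energy tends to

$$
\frac{|\xi|^2}{2}\int\Big[\dot\psi^2+\big(\tfrac14-q\big)\psi^2\Big]dt.
$$

Since $q\ge1$, this is negative for a wide bump $\psi$, which contradicts minimality. So all limit points lie in $N$, and $J\to0$.

Because $|\dot w|^2\ge2J$, eq. (4.14) gives $\dot J\ge\frac32J-Ce^{4t}$. Integration from $t$ to $0$ yields $J\le Ce^{3t/2}$. Eq. (4.14) then gives

$$
\int_{-\infty}^t|\dot w|^2\,dt\le Ce^{3t/2}.
$$

Applying the Cauchy–Schwarz inequality on unit intervals and summing, we obtain eq. (4.13).

In the second case, $y$ is convex and bounded on $(0,\infty)$ with $y(0)=0$, so $h=0$. Then $\dot J=|\dot w|^2\ge2J$ and $J(-\infty)=0$. Boundedness of $J$ forces $J=0$, and $w$ is constant.

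### 4.6 Mass Formula

We work along an arbitrary sequence $v\to0$ and pass to subsequences freely. The gluing point $\eta$ is chosen as in section 4.4.

*Upper bound.* Take a minimizer of $E_{\rm ren}$. We first modify it, at arbitrarily small cost, to be constant near both ends.

Near the origin, eq. (3.6) lets us interpolate it to $(w(0),0)$. At infinity, choose a large $X$ with $X\widehat{\mathcal E}(X)$ small. Move $h$ linearly to the nearest zero $h_0$ of $U$ on $[X,X+1]$, and then move $w$ linearly to zero on $[X+1,2X]$. By (A3),

$$
|h(X)-h_0|^2=o(X^{-3}),\qquad |w(X)|^4=o(X),\qquad |w(X)h_0|^2=o(X^{-1}),
$$

so both steps cost $o(1)$.

A rescaled minimizer for $V_0$ converges to a constant in $N$, by section 4.5. By (F2), we can rotate the modified field so that $w(0)$ equals this constant. Our trial field is the core minimizer for $r<\eta/v$, followed by the lift (4.12), and finally by $(0,\phi_v)$. The two gluings cost $o(v)$.

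By eqs. (4.10) and (4.11), the inner part has energy at most

$$
m_0-vp_{\rm in}/\eta+Cv\eta+o(v).
$$

The outer part has energy at most $v(p_{\rm in}/\eta+E_{\rm ren})+o(v)$. The Coulomb terms cancel. Letting $\eta\to0$ and removing the modification, we get

$$
\limsup\frac{m_v-m_0}{v}\le m_{\rm IR}.\tag{4.15}
$$

*Lower bound.* Take minimizers for $V_v$, with limit $(\hat w,\hat h)$. We build a trial field for $V_0$ by keeping the minimizer on $r<\eta/v$. Outside, we attach the lift of the linear interpolation to $(\hat w(0),0)$ on $[\eta,2\eta]$, and then continue by a constant.

By eq. (4.13), and because $\hat w(0)$ minimizes $P$, the attached part costs $v[p_{\rm in}/\eta+O(\eta^{1/2})]+o(v)$. With eq. (4.10),

$$
m_0\le\int_0^{\eta/v}\mathcal E\,dr+v\Big(\frac{p_{\rm in}}{\eta}+C\eta^{1/2}\Big)+o(v).
$$

We add eq. (4.11) on $(\eta,\infty)$ and let $\eta\to0$:

$$
\liminf\frac{m_v-m_0}{v}\ge E_{\rm ren}[\hat w,\hat h]\ge m_{\rm IR}.\tag{4.16}
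$$

Eqs. (4.15) and (4.16) prove eq. (4.3) and show that the limit minimizes $E_{\rm ren}$. This completes the proof.

Since $m_v\to m_0$, the compactness argument of section 4.2 also shows that, at fixed $r$, a subsequence converges to a minimizer for $V_0$.

## 5 GUT Examples

### 5.1 Condition on the Gauge Group

Let $\mathfrak k$ be the Standard Model algebra and let the light field be one Higgs doublet, with $U=\frac\lambda8(|h|^2-1)^2$. Then (A3) holds for every $T$ in the algebra of color and electromagnetism. Indeed, $V_v$ is strictly convex in $s$ near $\phi_0$, so the heavy fields in a vacuum are determined by $h$ and share its symmetries.

Any spherically symmetric monopole has $T=\frac n2Q+T_c$, with $T_c$ a color generator, because $T$ annihilates the vacuum at infinity. Its hypercharge flux is $2\pi n/g'$, so a Cho–Maison limit requires $n=\pm2$. We take $n=2$.

On $\mathfrak k_1$ we have $w=fT^+_{\rm L}+w_c$, where $w_c$ is a gluon field, and

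$$
P=\frac{(1-|f|^2)^2}{2g^2}+\frac{1}{2g'^2}+\frac12|T_c-I(w_c)|^2.
$$

The gluon field does not couple to the doublet. A minimizer of $E_{\rm ren}$ therefore has constant $w_c$, and its electroweak profiles minimize eq. (2.1), up to constant phases. The main result now gives the following criterion.

*In a theory satisfying (A1) and (A2), the Cho–Maison monopole is the low-energy limit of smooth spherically symmetric monopoles if and only if, for some color generator $T_c$,*

$$
Q+T_c\ \text{ is the third component of an su(2) subalgebra of }\mathfrak g.\tag{5.1}
$$

*In that case the least-energy solution with $T=Q+T_c$ has mass*

$$
M=M_{\rm core}+M_{\rm CM}+o(v).\tag{5.2}
$$

For $m_H>m_W$ the electroweak profiles converge without passing to subsequences. The limit also carries a color Coulomb field, which does not affect these profiles. As usual, Dirac quantization for quarks requires this field. Condition (5.1) does not involve the Higgs potential.

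| Gauge group | $Q+T_c$ | Completion |
|---|---|---|
| SU(5) | $\mathrm{diag}(-1,0,0,1,0)$, a spin-one embedding | yes |
| Pati–Salam | $T^3_{\rm L}+T^3_{\rm R}+\mathrm{diag}(0,0,\frac12,-\frac12)$ | yes |
| SO(10), E₆ (standard embedding) | either of the above | yes |
| SU(3)³ | has eigenvalues in thirds in $\mathrm{su}(3)_{\rm L}$ | no |
| Flipped SU(5) × U(1) | has a central component | no |

In SU(5), $Q=\mathrm{diag}(-\frac13,-\frac13,-\frac13,1,0)$ and $T_c=\mathrm{diag}(-\frac23,\frac13,\frac13)$. The minimal SU(5) monopole considered in ref. [7] has $n=1$ instead. For it, $\mathfrak k_1$ contains no $W$ boson and $m_{\rm IR}=0$. Its different behavior is thus due to its magnetic charge.

### 5.2 Pati–Salam Model

We return to the model of ref. [7]. It has scalars $\Phi\sim(\mathbf4,\mathbf1,\mathbf2)$ and $H\sim(\mathbf1,\mathbf2,\mathbf2)$, and potential $V_\Phi(\Phi)+V_H(H)$. Each term has a rank-one minimum, and (A1)–(A3) hold with both doublets in $H$ light.

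For the generator $T$ in the table, the general ansatz has three gauge profiles $f_4,f_{\rm L},f_{\rm R}$ and four scalar profiles:

$$
\Phi_{31}=\frac{\chi_1}{\sqrt2},\qquad \Phi_{42}=\frac{\chi_2}{\sqrt2},\qquad H=\frac1{\sqrt2}\,\mathrm{diag}(h_1,h_2).
$$

Replacing the profiles by their moduli does not raise the energy, so we take them nonnegative. With $h_\pm=(h_2\pm h_1)/\sqrt2$, the energy is $4\pi(E_{\rm core}+E_{\rm EW})$, where

$$
\begin{aligned}
E_{\rm EW}=\int dr\Big[&\frac{f_{\rm L}'^2}{g^2}+\frac{(1-f_{\rm L}^2)^2}{2g^2r^2}+\frac{r^2}{2}|h'|^2+\frac14\sum_\pm(f_{\rm L}\mp f_{\rm R})^2h_\pm^2\\
&+r^2\Big(\frac\lambda8(|h|^2-v^2)^2+\kappa h_1^2h_2^2\Big)\Big].
\end{aligned}\tag{5.3}
$$

In the notation of ref. [7], $\lambda=2(\lambda_3+\lambda_4)$ and $\kappa=-\lambda_4/2>0$. The functional $E_{\rm core}$ has the same form with $f_{\rm L},h,g,V_H$ replaced by $f_4,\chi,g_4,V_\Phi$, plus the Yang–Mills term for $f_{\rm R}$. Its minimum is $m_0$.

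The ansatz of ref. [7] sets $h_1=0$. The equation for $h_1$ then reads $f_{\rm L}f_{\rm R}h_2=0$, which is impossible in the core. Both profiles are needed, and the same is true in the SU(2) × SU(2) model of that paper.

The proposed limit is nevertheless correct. The low-energy functional is bounded below by $E_{\rm CM}[f_{\rm L},|h|/v]$, with equality only if one doublet vanishes. Using the symmetry $h_1\leftrightarrow h_2$, the main result gives $h_1/v\to0$ and $h_2/v\to\rho$.

We now go one order further. Let $k(r)$ be the profile $f_{\rm R}$ of a minimizer of $E_{\rm core}$. Let $u_\pm>0$ be the regular solutions of

$$
(r^2u_\pm')'=\tfrac12(1\mp k)^2u_\pm,\qquad u_\pm=r^\delta+\ell_\pm r^{-1-\delta}+O(e^{-cr})\quad(r\to\infty).\tag{5.4}
$$

We will prove that

$$
M=M_{\rm core}+M_{\rm CM}-\sqrt3\,\pi\,a^2(\ell_++\ell_-)\,v^{1+\sqrt3}+o\big(v^{1+\sqrt3}\big),\tag{5.5}
$$

$$
H(0)=\frac{a\,u_+(0)}{2\sqrt2}\,v^{1+\delta}\,\big(1+o(1)\big)\,1_2\ne0.\tag{5.6}
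$$

If the limiting minimizers are not unique, eq. (5.5) holds with the largest value of $a^2(\ell_++\ell_-)$, and eq. (5.6) holds along subsequences.

*Preliminary bounds.* Truncation gives $|h|\le v$. Eq. (4.3) and $E_{\rm core}\ge m_0$ give $E_{\rm EW}\le Cv$. Therefore

$$
|1-f_{\rm L}|\le C(vr)^{1/2},\qquad |1-f_{\rm R}|\le Cr^{1/2}.
$$

The equations for $f_{\rm R}$ and $f_4$ show that $S=f_{\rm R}/g_{\rm R}^2+f_4/g_4^2$ obeys

$$
S''\ge-\frac{S}{r^2}+\frac14(f_{\rm R}+f_4)(\chi_2-\chi_1)^2-Cv^2.
$$

Beyond a fixed radius, $\chi_2-\chi_1\ge c$. Since $S$ is bounded, the maximum principle gives

$$
f_{\rm R}\le C(e^{-cr}+v^2).\tag{5.7}
$$

Along a subsequence, $f_{\rm R}\to k$ locally uniformly. The profile $k$ decays exponentially by the same argument, which justifies eq. (5.4).

*The light fields in the core.* Each of $h_\pm$ obeys

$$
(r^2h_\pm')'=q_\pm h_\pm,\qquad q_\pm=\tfrac12(f_{\rm L}\mp f_{\rm R})^2+O(v^2r^2).
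$$

Fix one sign. Let $z=rh'/h$, $z_0=ru'/u\ge0$ and $q_0=\frac12(1\mp k)^2$. Then $rz'=q-z-z^2$. Regularity gives $z(0)=z_0(0)$, equal to 0 for the upper sign and 1 for the lower sign.

Choose a small $x_0$ so that $q>-1/4$ for $r\le x_0/v$. In this range $z$ cannot reach $-1/2$. The difference $\zeta=z-z_0$ satisfies

$$
r\zeta'=q-q_0-(1+z+z_0)\zeta,\qquad 1+z+z_0\ge\tfrac12.
$$

Hence

$$
|\zeta(R)|+\frac12\int_0^R|\zeta|\frac{dr}{r}\le\int_0^R|q-q_0|\frac{dr}{r}.
$$

By the preliminary bounds and dominated convergence, the right side is $o(1)$ for fixed $R$, and at most $o(1)+Cx_0^{1/2}$ for $R=x_0/v$.

The ratio $h_\pm/u_\pm$ is thus constant on $(0,x_0/v]$, up to a factor $\exp[o(1)+O(x_0^{1/2})]$. At the endpoint, $h_\pm\sim v\rho(x_0)/\sqrt2$ and $u_\pm\sim(x_0/v)^\delta$. Letting $x_0\to0$ and using eq. (2.2), we find

$$
h_\pm=\frac{a}{\sqrt2}\,v^{1+\delta}u_\pm\,\big(1+o(1)\big)\tag{5.8}
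$$

uniformly on bounded intervals. Together with $|h|\le v$, the same estimate gives $|h|\le Cv^{1+\delta}(1+r)^\delta$ for all $r$. Since $u_+(0)>0$ and $u_-(0)=0$, eq. (5.6) follows.

*Lower bound on the mass.* Fix a large $R$. As a trial field for eq. (2.1), take $f=f_{\rm L}$, with $v\rho=|h|$ for $r>R$ and $v\rho=|h(R)|(r/R)^\delta$ for $r<R$. Its energy is at least $vm_{\rm CM}$.

On $(0,R)$, its scalar energy is $\frac\delta2R|h(R)|^2$. By the field equation, the scalar energy of $h$ there is $\frac12R^2h\cdot h'(R)$. Both statements hold up to $o(v^{1+\sqrt3})$, and we note that $2+2\delta=1+\sqrt3$. By eq. (5.8) and $\zeta(R)\to0$, the difference is $v^{1+\sqrt3}[a^2\mathcal I_R+o(1)]$, where

$$
\mathcal I_R=\frac R4\sum_\pm u_\pm\big(Ru_\pm'-\delta u_\pm\big)\Big|_{r=R}\ \longrightarrow\ -\frac{\sqrt3}{4}(\ell_++\ell_-)\qquad(R\to\infty).
$$

On $(R,\infty)$, the difference of the energies is at least $-\int_R^\infty f_{\rm L}f_{\rm R}h_1h_2\,dr$. We have $\int h_1h_2\,dr\le Cv$: for $r<1/v$ this follows from $|h|\le v$, and for $r>1/v$ from the $\kappa$ term and the Cauchy–Schwarz inequality. By eq. (5.7), the exterior difference is therefore at least

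$$
-Cv^{1+\sqrt3}e^{-cR/2}-Cv^3.
$$

We use $E_{\rm core}\ge m_0$, let $v\to0$, and then let $R\to\infty$. Since $1+\sqrt3<3$, this is the lower bound in eq. (5.5).

*Upper bound on the mass.* Take any core minimizer and any Cho–Maison monopole, and set $f_{\rm L}=f(vr)$. For $r\ge2R$, put $h_1=0$ and $h_2=v\rho(vr)$. For $r\le2R$, take $h_\pm$ proportional to $\tilde u_\pm$, with the constant fixed by continuity. Here $\tilde u_\pm=u_\pm$ on $(0,R)$, and $\tilde u_\pm/r^\delta$ goes linearly to 1 on $(R,2R)$.

We use the identity

$$
\tfrac12r^2\tilde u'^2+\tfrac14\tilde u^2=\tfrac12(r\tilde u'-\delta\tilde u)^2+\big(\tfrac\delta2r\tilde u^2\big)'.
$$

The square contributes $O(R^{-\sqrt3})$ on $(R,2R)$, and the terms containing $k$ beyond $R$ are exponentially small. The trial field thus has

$$
E_{\rm EW}=vm_{\rm CM}+v^{1+\sqrt3}\big[a^2\mathcal I_R+O(R^{-\sqrt3})+o(1)\big].
$$

This proves eq. (5.5).

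*Sign of the correction.* The correction is strictly negative whenever $k$ is nonincreasing. We have not proved this monotonicity for the Pati–Salam core, and eqs. (5.5) and (5.6) do not use it.

To obtain the sign, put $\nu_\pm=\frac12+ru_\pm'/u_\pm$. These obey

$$
r\nu_\pm'=\beta_\pm^2-\nu_\pm^2,\qquad \beta_\pm=\Big[\tfrac14+\tfrac12(1\mp k)^2\Big]^{1/2}.
$$

Integrating the derivative of $ru_+u_-(\frac34-\nu_+\nu_-)$ gives

$$
\ell_++\ell_-=\frac13\int_0^\infty k\,\big[(2-k)\nu_--(2+k)\nu_+\big]\,u_+u_-\,dr.
$$

For nonincreasing $k$, we have $\nu_+\le\beta_+$ and $\nu_-\ge\beta_-$. Moreover $\beta_-/\beta_+>(2+k)/(2-k)$ for $0<k<1$. The integral is then positive.

## 6 Summary and Future Direction

We have shown that a spherically symmetric monopole in a theory with two separated scales splits into a heavy core and a minimizer of the renormalized low-energy energy, and that their masses add. The low-energy part is of Cho–Maison type exactly when eq. (3.7) holds.

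For the Standard Model, a smooth completion exists exactly when eq. (5.1) holds. The electroweak cloud and its mass $M_{\rm CM}$ are then the same in every such unified theory. In the Pati–Salam model, the core enters the next term only through the number $\ell_++\ell_-$, and the non-integer exponent of the Cho–Maison solution appears in the mass.

Our analysis is classical, and the solutions minimize the energy within a spherically symmetric class. We have not proved stability against non-spherical perturbations. Topology alone does not guarantee it, since a doubly charged SU(5) monopole can split into two minimal ones while conserving its charge [12]. Extending eq. (4.3) beyond spherical symmetry would also show whether the electroweak multi-monopoles of ref. [14] have similar completions.
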